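# Exact decay law of the typical density of states in the Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The typical density of states, computed from a finite Chebyshev expansion of the local density of states, is a standard numerical indicator of Anderson localisation. We determine how it vanishes. With the Jackson kernel of order $M$ it decays in the insulator exactly like $M^{-3}$, in every dimension. With an optimal positive kernel, built from the same Chebyshev moments, it decays like $\exp[-(\Phi(E)+o(1))M^{1/d}]$. For all $d\ge2$, all disorder strengths and almost all energies we express $\Phi(E)$ through the mean density of states and the localisation volume, and prove that $\Phi(E)>0$ precisely at localised energies. The rate $\Phi$ is self-averaging, and no positive polynomial kernel achieves a larger one.

## 1 Introduction

The simplest model of a disorder-driven metal-insulator transition is Anderson's Hamiltonian [1],

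$$(H\psi)(x)=-\sum_{y\sim x}\psi(y)+V_x\psi(x),\qquad x\in\mathbb Z^d. \tag{1}$$

We take $d\ge2$ and independent potentials, uniform on $[-W/2,W/2]$ with $W>0$. The spectrum is $[-b,b]$, where $b=2d+W/2$. The local density of states (LDOS) at $x$ is the spectral measure $\mu_x$ of $\delta_x$. We write $\mu=\mu_0$ and $\mathbb E\mu=\rho(E)\,dE$.

Localisation has been proved at strong disorder and near band edges [2–4]. A recent preprint obtains absolutely continuous spectrum at weak disorder for $d\ge3$ [5]. Between these regimes one relies on numerical criteria. A popular one is the typical density of states, the geometric mean of the LDOS [6]. Schubert, Weiße, Wellein and Fehske [7] computed it by the kernel polynomial method (KPM) and recovered the phase diagram in three dimensions. Their method was later refined by finite-size scaling of the LDOS distribution [8].

The evidence for this criterion is numerical. At finite expansion order the typical density of states is positive in both phases and depends on the resolution [9], so that [7] had to calibrate a threshold against the known critical disorder. Rigorous criteria of Simon–Wolff type [10] identify the spectral type, but say nothing about the dependence on the expansion order.

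Here we keep the Chebyshev moments of [7] and optimise the kernel. The result is an exact asymptotic law, whose rate

$$\Phi(E)=2\Big[\pi\sqrt{b^2-E^2}\;\rho(E)\,v(E)\Big]^{-1/d} \tag{2}$$

is an order parameter that needs no calibration. In (2), $v(E)\in(0,\infty]$ is the localisation volume of Sec. 2.1.

The optimal kernel is related to the recursion method, which has been applied to localisation before [11]. The closest earlier work known to us is [12]. It uses numerics and a scaling argument to propose a stretching exponent $1/(2d)$ for conserved operators in the Krylov space of the Liouvillian. The same dimension count suggests our exponent $1/d$, but not the constant. The competition between the atoms of a measure and the zeros of a polynomial, which produces (2), is familiar from discrete orthogonal polynomials [13]. Our treatment of Green function decay borrows from first-passage percolation and from the theory of nonnegative random potentials [14].

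## 2 Anderson transition

We first treat the decay of the Green function (Sec. 2.1) and the number of states that contribute to the LDOS (Sec. 2.2). The main theorem follows in Sec. 2.3 and is compared with the standard KPM in Sec. 2.4. The proofs of Propositions 1–3 are in the appendices.

Let $|x|$ be the maximum norm and $\Lambda_L=\{|x|\le L\}$. The restriction of $H$ to $\Omega\subset\mathbb Z^d$ is $H_\Omega$, with Green function $G_\Omega$ and spectral measures $\mu_x^\Omega$. We omit $\Omega$ when $\Omega=\mathbb Z^d$. Constants $C,c>0$ never depend on $M$, and throughout

$$R=\lceil M^{1/d}\rceil .$$

We call $E\in(-b,b)$ *localised* if, for some $q\in(0,1)$, all $z$ in a complex neighbourhood of $E$ and all $\Omega$,

$$\mathbb E|G_\Omega(x,y;z)|^q\le C\exp\big(-c\min\{|x-y|,\operatorname{dist}(x,\Omega^c)\}\big). \tag{3}$$

This is the usual fractional-moment condition. It implies pure point spectrum and dynamical localisation near $E$ [3]. We use five known results.

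- **(K1)** $\mathbb E|G_\Omega(x,y;z)|^q\le C_q$ for all $q\in(0,1)$, $\Omega$ and $z$ [2,3].
- **(K2)** If a random Borel set $A$ does not depend on $V_x$, then $\mathbb E\mu_x^\Omega(A)\le\mathbb E|A|/W$ [15]. In particular $\rho\le1/W$.
- **(K3)** For finite $\Omega$, the number $n$ of eigenvalues of $H_\Omega$ in an interval $J$ satisfies $\mathbb E\,n(n-1)\le C(|\Omega||J|)^2$ [15,16].
- **(K4)** Suppose that, with probability tending to one as $L\to\infty$, $|G_{\Lambda_L}(x,u;E)|\le e^{-cL}$ for all $|x|\le L/2$ and $|u|=L$. Then $E$ is localised ([4, Thm 3.4] with [3, Thms 1.2, 4.4]).
- **(K5)** Let $(\zeta_j)_{j\in\mathbb Z}$ be real and $\delta$-separated, with $|\zeta_j-j/D|\le\ell$. If $F$ is entire of exponential type at most $\sigma<\pi D$, then $\sup_{\mathbb R}|F|\le C(\sigma,D,\ell,\delta)\sup_j|F(\zeta_j)|$ [17].

### 2.1 Decay of the Green function

For almost every real $\omega$, the boundary values $G(x,y;\omega)=G(x,y;\omega+i0)$ exist almost surely. Put

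$$T_\omega(x,y)=\log^+\frac1{|G(x,y;\omega)|}.$$

**Proposition 1.** *For almost every $E\in(-b,b)$ there is a seminorm $\gamma_E$ on $\mathbb R^d$ such that $\mathbb E|T_E(0,x)-\gamma_E(x)|=o(|x|)$ and*

$$\lim_{L\to\infty,\ \eta\to0}\ \max_{|x|\le L}\frac1{L\eta}\int_{E-\eta}^{E+\eta}\mathbb E\big|T_\omega(0,x)-\gamma_E(x)\big|\,d\omega=0. \tag{4}$$

*It is a norm if $E$ is localised, and vanishes identically otherwise.*

Thus $\gamma_E$ is the inverse localisation length as a function of direction. The *localisation volume* is

$$v(E)=\operatorname{vol}\{x\in\mathbb R^d:\gamma_E(x)\le1\}.$$

We call $E$ *regular* if Proposition 1 holds at $E$ and $E$ is a Lebesgue point of $\rho$ with $\rho(E)>0$. Since $\rho>0$ almost everywhere in $(-b,b)$ [18], almost every energy is regular.

### 2.2 Number of contributing states

Polynomials of degree $M$ resolve energy intervals of length about $1/M$. A *test family* at $E$ consists, for each large $M$, of at least $cR$ disjoint intervals of length $(a+o(1))/M$ inside $[E-CR/M,E+CR/M]$, for some fixed $a,c,C>0$. A *test interval* is a uniformly chosen member, independent of the potential.

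The first result does not assume localisation.

**Proposition 2.** *(a) Let $I\subset(-b,b)$ be compact. For all intervals $J\subset I$ and all $t>0$,*

$$\mathbb P\big(\mu(J)<e^{-t}\big)\le\frac{C_I}{|J|\,t^d}.$$

*(b) If $E$ is regular and not localised, and $J$ is a test interval, then $\mathbb P(\mu(J)<e^{-sR})\to0$ for every $s>0$.*

In the insulator the contributing states can be counted. Let $(E_n,\psi_n)$ be the normalised eigenpairs of $H_{\Lambda_M}$, whose spectrum is almost surely simple by (K3). Call $E_n$ *heavy* if $|\psi_n(0)|\ge e^{-sR}$. Let $n_s(A)$ be the number of heavy eigenvalues in $A$.

**Proposition 3.** *Let $E$ be localised.*

*(a) For Borel sets $A$ in a fixed neighbourhood of $E$ and $sR\ge1$, we have $\mathbb E\,n_s(A)\le Cs^dM|A|$, with $C$ independent of $s$.*

*(b) If $E$ is also regular and $J$ is a test interval, then $n_s(J)$ converges in distribution to the Poisson law of mean $a\rho(E)v(E)s^d$. Its expectation converges to that mean.*

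### 2.3 Local density of states

The KPM integrates a nonnegative polynomial kernel against $\mu$. We choose the kernel $p^2$ that collects the least weight for a given height at $E$:

$$\lambda_M(E)=\min_{\deg p\le M,\ p(E)=1}\int p^2\,d\mu=\Big(\sum_{k=0}^Mp_k(E)^2\Big)^{-1}. \tag{5}$$

This is the Christoffel function of $\mu$, and the $p_k$ are the orthonormal (Lanczos) polynomials. It is determined by the Chebyshev moments up to order $2M$, which cost $M$ matrix-vector products. For $\deg p\le M$ we have $p(H)\delta_0=p(H_{\Lambda_M})\delta_0$, so $\mu$ may be replaced by $\mu_0^{\Lambda_M}$ in (5). Also $0<\lambda_M\le1$.

The corresponding LDOS and its typical value are

$$\rho_M(E)=\frac{M\lambda_M(E)}{\pi\sqrt{b^2-E^2}},\qquad \rho_{\rm ty}(E;M)=\exp\mathbb E\log\rho_M(E).$$

With this normalisation, $\rho_M\to d\mu/dE$ almost everywhere for measures on $[-b,b]$ that satisfy Szegő's condition [19].

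**Theorem 4.** *Let $d\ge2$ and $W>0$.*

*(a) For almost every $E\in(-b,b)$, with $\Phi$ given by (2),*

$$\lim_{M\to\infty}\mathbb E\Big|M^{-1/d}\log\frac1{\lambda_M(E)}-\Phi(E)\Big|=0 .$$

*Hence*

$$\rho_{\rm ty}(E;M)=\exp\big[-(\Phi(E)+o(1))M^{1/d}\big].$$

*At these energies $\Phi(E)>0$ if and only if $E$ is localised.*

*(b) For every $E\in(-b,b)$ and large $M$, $\rho_{\rm ty}(E;M)\ge\exp(-CM^{1/d})$. For every localised $E$ and large $M$, $\rho_{\rm ty}(E;M)\le\exp(-cM^{1/d})$.*

The proof compares two densities near $E$. Heavy eigenvalues have density $\rho vs^dM$. A polynomial of degree $M$ can accommodate zeros of density $M/(\pi\sqrt{b^2-E^2})$ without becoming very large. The two are equal at $s=\Phi/2$.

Write $\operatorname{sinc}u=(\sin u)/u$. For real $\zeta$ and $\zeta'\ne0$,

$$|1-\zeta/\zeta'|\;|\operatorname{sinc}(\varepsilon\zeta/m)|\le1+\frac{m}{\varepsilon|\zeta'|}. \tag{6}$$

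We need a version of (K5) that tolerates missing points.

**Lemma 5.** *Let $0<\varepsilon<1$ and $D=1+\varepsilon$, and let $(\zeta_j)$ be as in (K5). Let $F$ be entire of type at most $\pi+\varepsilon$. Suppose $|F(\zeta_j)|\le1$ for all but $m$ exceptional indices, and that $\zeta_j=(j+\frac12)/D$ at those indices. Then*

$$\log|F(0)|\le C_\varepsilon m+C_{\varepsilon,\ell,\delta}.$$

*Proof.* For $m=0$ this is (K5). Otherwise multiply $F$ by

$$\operatorname{sinc}(\varepsilon\zeta/m)^m\prod_{j\ \rm exceptional}(1-\zeta/\zeta_j).$$

The $i$-th smallest exceptional $|\zeta_j|$ is at least $i/8$. By (6), the multiplier is bounded on $\mathbb R$ by $\prod_{i\le m}(1+8m/(\varepsilon i))\le(9e/\varepsilon)^m$. The new function has the same value at $0$, vanishes at the exceptional points, and has type at most $\pi+2\varepsilon<\pi D$. Apply (K5). ∎

**Proof of Theorem 4, lower bounds on $\lambda_M$.** Fix $s>0$, $\varepsilon\in(0,1)$ and $b'\in(|E|,b)$, and put $D=1+\varepsilon$. Write $E=b'\cos\theta_0$ with $\theta_0\in(0,\pi)$, and set

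$$\omega(\zeta)=b'\cos(\theta_0+\pi\zeta/M).$$

Rescale the minimiser in (5) so that $\int p^2d\mu=1$ and $p(E)=\lambda_M^{-1/2}$.

The function $\chi(\zeta)=\prod_{k\ge1}\operatorname{sinc}(\zeta k^{-4/3}/4)$ has type less than $1$, and $\chi(0)=1$. On $\mathbb R$ it satisfies $|\chi|\le1$, and $|\chi(\zeta)|\le\exp(-c|\zeta|^{3/4})$ for $|\zeta|\ge1$. We apply Lemma 5 to

$$F(\zeta)=e^{-sR}\,p(\omega(\zeta))\,\chi(\varepsilon\zeta/R)^R,$$

which has type at most $\pi+\varepsilon$.

Let cell $j$ be the middle half of $[j/D,(j+1)/D]$, and let $J_j$ be its image under $\omega$. Since $\int p^2d\mu=1$, the interval $J_j$ contains a point where $|p|\le\mu(J_j)^{-1/2}$. Fix an integer $K\ge4/\varepsilon$. Call $j$ *near* if $-KR\le j<KR$, and *far* otherwise.

*Far indices.* On a far cell, $|\chi(\varepsilon\zeta/R)|^R\le e^{-t_j}$ with $t_j=c_\varepsilon R(|j|/R)^{3/4}$. If $\mu(J_j)\ge e^{-2t_j}$, choose $\zeta_j$ in the cell with $|F(\zeta_j)|\le1$. Otherwise declare $j$ exceptional.

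For $|j|\le cM$ we have $|J_j|\ge c/M$. Any $M$ consecutive cells satisfy $\sum|J_j|^{-1}\le CM^2\log M$, where the logarithm comes from the turning points of the cosine. By Proposition 2(a), the expected number of far exceptional indices is at most

$$C\sum_{|j|\ge KR}\Big(\frac R{|j|}\Big)^{3d/4}+CM\log M\sum_{n\ge1}\Big(\frac R{nM}\Big)^{3d/4}\le CRK^{-1/2}+o(R). \tag{7}$$

Here $C$ is independent of $K$, and we used $d\ge2$.

Whatever admissible choice we make for the near indices, Lemma 5 gives

$$\tfrac12\log(1/\lambda_M)\le sR+C_\varepsilon m+C_{\varepsilon,\ell,\delta}. \tag{8}$$

Declaring all near indices exceptional yields $\mathbb E\log(1/\lambda_M)\le CR$. This is the first claim of (b).

*Near indices, $E$ regular and not localised.* If $\mu(J_j)\ge e^{-2sR}$, choose $\zeta_j$ in the cell with $|F(\zeta_j)|\le1$. Otherwise declare $j$ exceptional. By Proposition 2(b), the expected number of near exceptions is $o(R)$. Letting $M\to\infty$, then $K\to\infty$ and $s\to0$ in (7) and (8), we get $\mathbb E\log(1/\lambda_M)=o(R)$. This proves (a) at such energies, where $v=\infty$ and $\Phi=0$.

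*Near indices, $E$ regular and localised.* Take $s>\Phi/2$. Choose $b'$ close to $b$ and $\varepsilon$ small, so that

$$D_s:=\pi\sqrt{b'^2-E^2}\,\rho(E)v(E)s^d>D.$$

Round $KR$ up to a multiple of $\ell$ and divide the near indices into blocks of $\ell$ consecutive ones. Each block corresponds to a $\zeta$-interval of length $\ell/D$. Call the block *good* if this interval contains at least $\ell$ heavy eigenvalues that are $\delta$-separated from one another and from its endpoints.

By Proposition 3(b), the number of heavy eigenvalues in a uniformly chosen block is asymptotically Poisson with mean $\ell D_s/D$. It is therefore below $\ell$ with limiting probability at most $C/\ell$. To control separation, apply Proposition 3(b) to subintervals of length $2\delta$, taken from two grids shifted by $\delta$, and to the endpoint intervals. Separation fails with limiting probability at most $C\ell\delta$.

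In a good block take $\ell$ such eigenvalues as the points $\zeta_j$. Since $\sum_np(E_n)^2\psi_n(0)^2=1$, they satisfy $|F(\zeta_j)|\le1$. Declare all indices of the other blocks exceptional. Then

$$\limsup_{M\to\infty}\mathbb Em/R\le C\big(K^{-1/2}+K/\ell+K\ell\delta\big).$$

Choose $K$ large, then $\ell$ large, then $\delta$ small. The last term of (8) does not depend on $M$, so

$$\mathbb E\big(\log(1/\lambda_M)-2sR\big)_+=o(R)\qquad\text{for every }s>\Phi/2. \tag{9}$$

**Upper bounds on $\lambda_M$.** Let $E$ be regular and localised, and take $0<s<\Phi/2$. Define $\theta_0$, $\omega(\zeta)$ and $D_s$ as above, but with $b'=b$. Then $D_s<1$. Choose $\varepsilon$ with $D_s<D:=1-\varepsilon$, and $K$ with $\varepsilon K\ge e^s$. Form the near blocks as before; they cover $|\zeta|\le KR$.

In each block assign up to $\ell$ heavy eigenvalues to its indices, as points $\zeta_j$. Unused indices keep the value $\hat\zeta_j=(j+\frac12)/D$. Call the unassigned heavy eigenvalues *surplus*, and let $m$ be their number. Proposition 3(b) gives

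$$\mathbb Em\le CKR\,\ell^{-1/2}+o(R).$$

The assigned eigenvalues are zeros of

$$g(\zeta)=\cos(\pi D\zeta)\prod_{j\ \rm near}\frac{1-\zeta/\zeta_j}{1-\zeta/\hat\zeta_j}.$$

This function is entire of type $\pi D$, with $g(0)=1$. By Proposition 3(a), all $|\zeta_j|\ge1/M$ with probability $1-o(1)$. On that event $\sup_{\mathbb R}|g|\le M^{C_\ell}$. Indeed, the $j$-th factor is at most

$$\Big(1+\frac{\ell/D}{|\zeta-\hat\zeta_j|}\Big)\Big(1+\frac{\ell/D}{|\zeta_j|}\Big).$$

The cosine cancels the pole nearest to $\zeta$. The $O(\ell)$ points with $|\hat\zeta_j|\le2\ell/D$ contribute a power of $M$. The remaining terms multiply to at most $\exp(C\ell\sum_{k\le CKR}1/k)$.

Next let $m_0=\lceil\beta R\rceil$ with $\beta>0$. On the event $m\le m_0$ put

$$h(\zeta)=\operatorname{sinc}(\varepsilon\zeta/m_0)^{m_0}\prod_{\zeta'\ \rm surplus}(1-\zeta/\zeta').$$

By (6), $\sup_{\mathbb R}|h|\le e^Z$, where $Z=\sum\log(1+m_0/(\varepsilon|\zeta'|))$ and the sum runs over all heavy eigenvalues in the near blocks. By Proposition 3(a),

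$$\mathbb EZ\le Cs^dR\int_{|u|\le CK}\log\Big(1+\frac{2\beta}{\varepsilon|u|}\Big)du. \tag{10}$$

The integral tends to $0$ with $\beta$.

Given $\kappa>0$, choose $\beta$ small and then $\ell$ large. For large $M$, with probability at least $1-\kappa$, the function

$$F(\zeta)=g(\zeta)\,h(\zeta)\operatorname{sinc}(\varepsilon\zeta/R)^R$$

vanishes at all heavy eigenvalues with $|\zeta|\le KR$ and satisfies

$$F(0)=1,\qquad |F(\zeta)|\le e^{\kappa R}\min\{1,(R/(\varepsilon|\zeta|))^R\}\quad(\zeta\in\mathbb R). \tag{11}$$

Its type is at most $\pi D+2\varepsilon<\pi$. By the Paley–Wiener theorem and Poisson summation,

$$\sum_{k\in\mathbb Z}\sum_\pm F\big(M(\pm\theta+2\pi k-\theta_0)/\pi\big)$$

is an even trigonometric polynomial of degree less than $M$. Write it as $p(b\cos\theta)$.

For $\theta\in[0,\pi]$, the terms other than $(+,k=0)$ sum to at most $Ce^{\kappa R}(CR/M)^R=o(e^{-sR})$. Hence $p(E)=1+o(1)$, and by (11),

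$$\lambda_M\le C\sum_n\psi_n(0)^2p(E_n)^2\le Ce^{2\kappa R}\big(|\Lambda_M|e^{-2sR}+(\varepsilon K)^{-2R}\big)\le M^Ce^{-2(s-\kappa)R}. \tag{12}$$

Since $\log(1/\lambda_M)\ge0$, and $s<\Phi/2$ and $\kappa>0$ are arbitrary, (9) and (12) prove (a).

Finally, let $E$ be any localised energy. Take $g=1$, $\varepsilon=\beta=1$ and $K=3$, and treat all heavy eigenvalues with $|\zeta|\le KR$ as surplus. Proposition 3(a) gives $\mathbb Em+\mathbb EZ\le Cs^dR$, as in (10). Because $d\ge2$, for small $s$ we have $m\le R$ and $Z\le sR/2$ with probability at least $1/2$. On this event (12) holds with $\kappa=s/2$. As $\lambda_M\le1$ always, the second claim of (b) follows. ∎

### 2.4 Comparison of the kernels

No positive kernel does better than (5), even one chosen after seeing the sample.

**Proposition 6.** *If a polynomial $\mathcal K$ of degree at most $2M$ is nonnegative on $[-b,b]$, then*

$$\int\mathcal K\,d\mu\ge(1-E^2/b^2)\,\mathcal K(E)\,\lambda_{M+1}(E).$$

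*Proof.* By the Markov–Lukács theorem, $\mathcal K=p^2+(b^2-\omega^2)r^2$ with $\deg p\le M$ and $\deg r\le M-1$. On $[-b,b]$ the second term is at least $b^{-2}[(b^2-\omega^2)r]^2$. Apply (5) to both squares. ∎

So for kernels with $\mathcal K(E)\ge M^{-C}$, the rate $\Phi(E)$ cannot be exceeded. The standard kernel falls far short of it.

**Proposition 7.** *Let $\rho^{\rm J}_{\rm ty}(E;M)$ be the typical density of states of [7] on $\mathbb Z^d$, computed with the Jackson kernel of order $M$. Then $\rho^{\rm J}_{\rm ty}\ge cM^{-3}$ for every $E\in(-b,b)$. At every localised $E$, also $\rho^{\rm J}_{\rm ty}\le CM^{-3}$.*

*Proof.* Write $E=a\cos\theta$ and $\omega=a\cos\theta'$, where $a>b$ is the rescaling constant of [7]. Up to a factor independent of $M$, the Jackson LDOS is $\int[k(\theta-\theta')+k(\theta+\theta')]\,d\mu(\omega)$. With $\phi=\pi/(M+1)$, the kernel is [20]

$$k(u)=\frac2{M+1}\Big|\sum_{j=1}^M\sin(j\phi)e^{iju}\Big|^2=\frac{2\sin^2\phi}{M+1}\,\frac{\cos^2((M+1)u/2)}{(\cos u-\cos\phi)^2}.$$

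Thus $k(u)\ge cM^{-3}\cos^2((M+1)u/2)$. Jensen's inequality and $\rho\le1/W$ give

$$\mathbb E\log\int\cos^2\tfrac{(M+1)(\theta-\theta')}2\,d\mu\ \ge\int\log\cos^2\tfrac{(M+1)(\theta-\theta')}2\;\rho(\omega)\,d\omega\ \ge-C.$$

This proves the lower bound.

For $|u|\le\pi$ we also have $k(u)\le CM^{-3}u^{-4}$, using $k\le2M$ when $|u|\le2\phi$. The Jackson LDOS is therefore at most

$$CM^{-3}\int(\omega-E)^{-4}d\mu=CM^{-3}\lim_{\eta\downarrow0}\|G(E+i\eta)^2\delta_0\|^2.$$

The norm is at most $\sum_{x,y}|G(0,x)G(x,y)|$. By (3) and Cauchy–Schwarz, its moment of order $q/2$ is bounded uniformly in $\eta$. Its logarithm thus has expectation bounded above. ∎

The exponent $3$ comes from the tails of the Jackson kernel and is the same in every insulator. By contrast, the rate in Theorem 4 determines the localisation volume once $\rho(E)$ is known.

## 3 Conclusions

The Chebyshev moments used in [7] contain a rigorous localisation criterion. At almost every energy, the limit of $M^{-1/d}\log(1/\lambda_M)$ exists, equals (2), and is positive exactly in the fractional-moment localised phase. The convergence is in $L^1$, so asymptotically one site of one sample suffices. The kernel (5) turns the decay $M^{-3}$ into a stretched exponential with the best possible exponent and constant.

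These are asymptotic results for the infinite lattice, or equivalently for clusters containing $\Lambda_M$. They give no rate of convergence and no new value of the critical disorder. At non-localised energies we prove that $\Phi=0$; we do not prove that $\rho_{\rm ty}$ has a positive limit there.

## Appendix A. Proof of Proposition 1

**Local estimates.** Let $|\operatorname{Re}z|\le b$ and $0<\operatorname{Im}z\le1$. The following variables $X$ satisfy $\mathbb P(X>t)\le Ce^{-ct}$, uniformly in $z$ and in the sites:

1. $\log^+|G_\Omega(x,y)|$ and $\big|\log|G_\Omega(x,x)|\big|$;
2. $\xi(x,y,u)=\log^+\big(|G(x,y)G(y,u)|/|G(x,u)|\big)$;
3. $\log^+(1/|G(x,y)|)$ for neighbours $x,y$.

Item 1 follows from (K1), since $1/G_\Omega(x,x)=V_x-z-\sum_{y,u\sim x}G_{\Omega\setminus\{x\}}(y,u)$.

For item 2 put $w=1/G(y,y)=V_y-\Sigma$. Rank-one perturbation theory gives

$$G(x,y)=\tau/w,\qquad G(y,u)=\tau'/w,\qquad G(x,u)=A+\tau\tau'/w,$$

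with $\Sigma,\tau,\tau',A$ independent of $V_y$. We may assume $\tau\tau'\ne0$. Then $G(x,u)/(G(x,y)G(y,u))=w(1+\alpha w)$, with $\alpha$ independent of $V_y$. If $|1+\alpha w|<\varepsilon\le1/2$, then either $|w|>\varepsilon^{-1/2}$, or $|\alpha|\ge\varepsilon^{1/2}/2$. In the second case $V_y$ lies in an interval of length at most $4\varepsilon^{1/2}$ determined by the other potentials. Together with item 1 this proves item 2.

For item 3 let $S$ consist of $x$, $y$ and their neighbours, and let $S'=S\setminus\{x,y\}$. The restriction of $G$ to $S$ is the inverse of $B=H_S-z-\Gamma$. The matrix $\Gamma$ is supported on $S'\times S'$, and its entries are sums of boundedly many Green functions of $\mathbb Z^d\setminus S$.

By Cramer's rule $G(x,y)=P/\det B$. The cofactor $P$ is affine in each $V_u$, $u\in S'$, and the coefficient of $\prod_{u\in S'}V_u$ is $\pm1$. Taking leading coefficients one variable at a time gives $P=\pm\prod_{u\in S'}(V_u-r_u)$ almost surely, with $r_u$ independent of $V_u$. Hence $\mathbb P(|P|<\varepsilon)\le C\varepsilon^c$. By (K1), $\mathbb P(|\det B|>1/\varepsilon)\le C\varepsilon^c$. This proves item 3.

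The bounds pass to boundary values by Fatou's lemma. Consequently, for all $1\le p<\infty$,

$$T(x,u)\le T(x,y)+T(y,u)+\xi(x,y,u),\qquad \|T(x,y)\|_{L^p}\le C_p(1+|x-y|). \tag{13}$$

**Existence.** Let $a_\omega(x)=\mathbb ET_\omega(0,x)$. By (13), $a_\omega+C$ is subadditive. So $\gamma_\omega(x)=\lim_ka_\omega(kx)/k$ exists and extends to a seminorm, with $\gamma_\omega(x)\le C|x|$ and $\gamma_\omega\le a_\omega+C$.

Let $E$ be a Lebesgue point of the bounded measurable maps $\omega\mapsto\gamma_\omega(u)$ and $\omega\mapsto T_\omega(0,u)\in L^1(\mathbb P)$, for every $u\in\mathbb Z^d$. Almost every $E$ qualifies.

Fix $\varepsilon>0$. Choose a finite set $U\subset\mathbb Z^d$ with $\varepsilon$-dense directions, such that $|u|\ge1/\varepsilon$ and $a_E(u)\le\gamma_E(u)+\varepsilon|u|$ for $u\in U$. For large $L$, each $x\in\Lambda_L$ can be written as $ku+x'$ with $u\in U$, $k|u|\le L$ and $|x'|\le C\varepsilon L$. By (13),

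$$\mathbb E\big(T_\omega(0,x)-\gamma_E(x)\big)_+\le k\,\mathbb E|T_\omega(0,u)-T_E(0,u)|+\mathbb E\Big|\sum_{j<k}T_E(ju,(j+1)u)-ka_E(u)\Big|+C\varepsilon L.$$

The first term is $o(L)$ after averaging over $|\omega-E|<\eta\to0$. The second is $o(L)$ by the mean ergodic theorem. On the other hand,

$$\mathbb E\big(T_\omega(0,x)-\gamma_E(x)\big)\ge\gamma_\omega(x)-\gamma_E(x)-C.$$

The $\omega$-average of the right side is $o(L)$, uniformly on $\Lambda_L$, because the seminorms are uniformly Lipschitz. The identity $|X|=2X_+-X$ now gives (4). The same argument with $\omega=E$ gives the pointwise statement.

**Positivity.** If $E$ is localised, (3) gives $\gamma_E(x)\ge c|x|$. Conversely, suppose $\gamma_E\not\equiv0$. Its null space is invariant under the signed coordinate permutations, which act irreducibly on $\mathbb R^d$. So $\gamma_E$ is a norm. We verify the hypothesis of (K4).

For $x\in\Lambda_{L+1}$ put $x^{(k)}=2^k\lfloor x/2^k\rfloor$, coordinatewise, and choose $n$ with $\varepsilon L/2<2^n\le\varepsilon L$. There are at most $C(L/2^k)^d$ pairs $(x^{(k)},x^{(k+1)})$. By (13) with $p=2d$, the maximum of $T_E$ over these pairs has mean at most $C(2^kL)^{1/2}$. The maximum of $\xi$ over all triples in $\Lambda_{3L}$ has mean $O(\log L)$. Summing over $k<n$,

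$$\mathbb E\max_xT_E(x,x^{(n)})\le C\sqrt\varepsilon\,L+C\log^2L.$$

There are only $O(\varepsilon^{-2d})$ pairs $(x^{(n)},u^{(n)})$. Among those at distance at least $L/3$, all satisfy $T_E\ge cL$ with probability $1-o(1)$, where $c$ is independent of $\varepsilon$.

Use (13) and let $\varepsilon\to0$. With probability tending to one, $|G(x,u;E)|\le e^{-cL/2}$ for all $|x|\le L/2$ and $|u|\in\{L,L+1\}$. Finally,

$$G_{\Lambda_L}(x,u)=G(x,u)-\sum_{(y,y')}G(x,y')\,G_{\Lambda_L}(y,u),$$

where the sum runs over bonds leaving $\Lambda_L$. By (K1), all entries of $G_{\Lambda_L}$ are at most $L^C$ with probability $1-o(1)$. So (K4) applies. ∎

## Appendix B. Proof of Proposition 2

Let $h=|J|$. By rescaling a fixed bump function, choose a smooth $f$ supported in $J$ with $0\le f\le1$ and $\int f\ge h/2$. Write $\mu_x(f)=\int f\,d\mu_x$.

**A large cube has weight in $J$.** Let $Q$ be a cube of side $l$, put $X_Q=\sum_{x\in Q}\mu_x(f)$, and let $\mathbb E_Q$ denote integration over the potentials in $Q$. We claim that, for a suitable fixed $l$ and every exterior potential,

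$$\mathbb E_QX_Q\ge ch. \tag{14}$$

The argument is that of the lower Wegner bound [18]. It suffices to work in a finite $\Omega\supset Q$, with constants independent of $\Omega$.

Write $V|_Q=V'+t$, with $V'\in[-\delta,\delta]^Q$ and $|t|\le t_0=W/2-\delta$. Let $\mathcal N_t(\omega)$ count the eigenvalues below $\omega$. First-order perturbation theory gives

$$\int_{-t_0}^{t_0}X_Q\,dt=\int f(\omega)\,[\mathcal N_{-t_0}(\omega)-\mathcal N_{t_0}(\omega)]\,d\omega.$$

Decoupling $Q$ changes the bracket by $O(l^{d-1})$. After decoupling, the bracket is at least the number of eigenvalues of the free hopping on $Q$ in

$$(\omega-W/2+2\delta,\ \omega+W/2-2\delta).$$

For small $\delta$ and large $l$ this number is at least $cl^d$, uniformly in $\omega\in I$. So the bracket is at least $1$ for large $l$. Integration over $V'$ proves (14).

For $r\ge r_0$, pack at least $cr^d$ disjoint cubes $Q$ into $\Lambda_r$, and set $X=\sum_QX_Q$. If $H'-H$ has rank one, so does the difference of the resolvents, whose trace norm is then at most $2/|\operatorname{Im}z|$. The Helffer–Sjöstrand formula gives $\|f(H')-f(H)\|_1\le C$, and by scaling $C$ is independent of $h$. Hence $|X-\mathbb E_QX|\le B$ for a constant $B$.

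We now use a differential inequality of Janson's type [21]. For $0\le\beta\le1$,

$$-\frac d{d\beta}\mathbb Ee^{-\beta X}=\sum_Q\mathbb E\big[X_Qe^{-\beta X}\big]\ge e^{-B}\sum_Q\mathbb E\big[(\mathbb E_QX_Q)\,e^{-\beta\mathbb E_QX}\big]\ge cr^dh\;\mathbb Ee^{-\beta X}.$$

Thus $\mathbb Ee^{-X}\le e^{-cr^dh}$, and Markov's inequality gives

$$\mathbb P(X\le c'r^dh)\le e^{-c'r^dh}. \tag{15}$$

**Transfer to the origin.** Fix $x\ne0$, $t\ge1$ and $z=\omega+i\eta$. Put

$$w=1/G(x,x),\qquad\varphi=wG\delta_x,\qquad\tau=\varphi(0).$$

Then $w-V_x$ and $\varphi$ do not depend on $V_x$. Moreover $G\delta_0=\varphi'+\tau\varphi/w$, with $\varphi'$ independent of $V_x$. Project this vector on $\varphi$ and use $\operatorname{Im}G(y,y)=\eta\|G\delta_y\|^2$. For $\tau\neq0$ this gives

$$\operatorname{Im}G(0,0)\ge|\tau|^2\,|1+\alpha w|^2\operatorname{Im}G(x,x),$$

with $\alpha$ independent of $V_x$.

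The measure $\operatorname{Im}(1/w)\,dV_x$ has total mass at most $\pi$. The set $\{|1+\alpha w|<e^{-t}\}$ has length at most $2e^{-t}/|\alpha|$, and $\operatorname{Im}(1/w)\le2|\alpha|$ on it. Therefore

$$\mathbb E\big(\operatorname{Im}G(x,x)-e^{6t}\operatorname{Im}G(0,0)\big)_+\le C\,\mathbb P(|\tau|<e^{-2t})+Ce^{-t}\le C\,\mathbb P(|G(0,x)|<e^{-t})+Ce^{-ct}.$$

Integrating against $f$ and letting $\eta\downarrow0$, we obtain by Fatou's lemma

$$\mathbb E\big(\mu_x(f)-e^{6t}\mu(f)\big)_+\le C\int_J\big[\mathbb P(T_\omega(0,x)\ge t)+e^{-ct}\big]\,d\omega.$$

Now $X\le|\Lambda_r|e^{6t}\mu(J)+\sum_{x\in\Lambda_r}(\mu_x(f)-e^{6t}\mu(f))_+$. By (15) and Markov's inequality,

$$\mathbb P\big(\mu(J)<che^{-6t}\big)\le e^{-cr^dh}+Ce^{-ct}+\frac C{|\Lambda_r|\,h}\sum_{x\in\Lambda_r}\int_J\mathbb P(T_\omega(0,x)\ge t)\,d\omega. \tag{16}$$

For (a) we may assume that $u=th^{1/d}$ exceeds a large constant. Apply (16) with $t/7$ in place of $t$, and $r=\lceil\sqrt u\,h^{-1/d}\rceil$. Then $che^{-6t/7}\ge e^{-t}$. By (13) with $p=2d$, all three terms are $O(u^{-d})$.

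For (b) take $t=sR/7$ and $r=\lceil AR\rceil$, and average (16) over the test family. Since $\gamma_E=0$, the last term tends to zero by (4). The upper limit of the probability is therefore at most $e^{-cA^d}$, and $A$ is arbitrary. ∎

## Appendix C. Proof of Proposition 3

Let $\Omega=\Lambda_M$ and

$$\tau_x(\omega)=G_\Omega(0,x;\omega)/G_\Omega(x,x;\omega).$$

This rational function does not depend on $V_x$. By (K2), $\mu_x^\Omega$ almost surely gives no weight to the spectrum of $H_{\Omega\setminus\{x\}}$. Hence

$$\psi_n(0)=\tau_x(E_n)\psi_n(x)\qquad\text{whenever }\psi_n(x)\ne0. \tag{17}$$

By (3) and item 1 of Appendix A, for $\omega$ near $E$,

$$\mathbb P\big(|\tau_x(\omega)|\ge e^{-c|x|}\big)\le Ce^{-c|x|}. \tag{18}$$

**Part (a).** If $E_n$ is heavy and $\psi_n(x)\ne0$, then $|\tau_x(E_n)|\ge e^{-sR}$ by (17). Since $\sum_x\psi_n(x)^2=1$,

$$n_s(A)\le\sum_{x\in\Omega}\mu_x^\Omega\big(A\cap\{|\tau_x|\ge e^{-sR}\}\big).$$

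Apply (K2), and use (18) for $|x|>sR/c$.

**Part (b).** Let $S_s=\{x\in\mathbb Z^d:\gamma_E(x)\le sR\}$, so that $|S_s|=(v(E)s^d+o(1))M$. Fix $0<\varepsilon<s/2$, and choose $C_1\ge s/c$ with $S_{2s}\subset\Lambda_{C_1R}$. Define

$$A_x=\begin{cases}\{\omega:\big|\log|\tau_x(\omega)|+\gamma_E(x)\big|>\varepsilon R\},&|x|\le C_1R,\\[2pt] \{\omega:|\tau_x(\omega)|\ge e^{-sR}\},&|x|>C_1R,\end{cases}$$

and $Y=\sum_x\mu_x^\Omega(A_x\cap J)$.

The resolvent identity, (3) and (K1) show that $|G_\Omega(0,x)-G(0,x)|\le e^{-cM}$ with probability $1-o(1)$. This error is negligible because $M/R\to\infty$. So (4) and item 1 of Appendix A give

$$\int_{|\omega-E|\le CR/M}\mathbb P(\omega\in A_x)\,d\omega=o(R/M),$$

uniformly in $|x|\le C_1R$. Together with (K2) and (18), this yields $\mathbb EY\to0$.

Suppose $\psi_n(x)\ne0$ and $E_n\notin A_x$. By (17), if $E_n$ is heavy then $x\in S_{s+\varepsilon}$. If $E_n$ is not heavy and $x\in S_{s-2\varepsilon}$, then $|\psi_n(x)|\le e^{-\varepsilon R}$. Therefore

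$$\sum_{x\in S_{s-2\varepsilon}}\mu_x^\Omega(J)-Y-|\Omega|^2e^{-2\varepsilon R}\ \le\ n_s(J)\ \le\sum_{x\in S_{s+\varepsilon}}\mu_x^\Omega(J)+Y.$$

By (K2), the two sums differ in mean by $O(\varepsilon)+o(1)$. Hence

$$\mathbb E\Big|n_s(J)-\sum_{x\in S_s}\mu_x^\Omega(J)\Big|\to0. \tag{19}$$

The rest is Minami's decoupling [16]. Tile all but $o(M)$ sites of $S_s$ by cubes $Q\subset S_s$ of side $\lfloor\sqrt R\rfloor$. Let $x\in Q$ be at distance at least $R^{1/4}$ from $Q^c$, and let $z=\omega+iM^{-2}$. Use the resolvent identity, (3), (K1) and the bound $\|G\|\le M^2$. They show that the three Green functions $G_Q(x,x;z)$, $G_\Omega(x,x;z)$ and $G(x,x;z)$ agree in $L^1(\mathbb P)$ up to errors smaller than any power of $1/M$.

By (K2), replacing $\mathbf 1_J$ by its Poisson smoothing at scale $M^{-2}$ costs $O(M^{-2}\log M)$. Thus $\mu_x^Q(J)$, $\mu_x^\Omega(J)$ and $\mu_x(J)$ agree in $L^1$ up to $o(1/M)$. The remaining $o(M)$ sites contribute $O(1/M)$ each.

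Let $n_Q$ count the eigenvalues of $H_Q$ in $J$. With (19), we have shown that

$$\mathbb E\Big|n_s(J)-\sum_Qn_Q\Big|\to0,\qquad\sum_Q\mathbb E[n_Q\mid J]=v(E)s^dM\int_J\rho+o(1).$$

As $E$ is a Lebesgue point of $\rho$, the last expression tends in $L^1$ to $a\rho(E)v(E)s^d$. Given $J$, the $n_Q$ are independent. By (K2) and (K3), both $\max_Q\mathbb E[n_Q\mid J]$ and $\sum_Q\mathbb E[n_Q(n_Q-1)\mid J]$ are $O(|Q|/M)=o(1)$. The Poisson limit theorem completes the proof. ∎
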